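# The price of an arbitrary start: optimal prediction of nonstationary Markov and hidden Markov chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax Kullback–Leibler risk of predicting the next state of an unknown $k$-state Markov chain from one trajectory of length $n$, assuming neither stationarity nor mixing. Han, Jana and Wu proved that the rate for stationary chains is $\frac{k^2}{n}\log\frac{n}{k^2}$ and asked whether it carries over to nonstationary chains. It does not. The rate is $\frac{k^3}{n}\log\frac{n}{k^3}$ in general and $\frac{k^{5/2}}{n}\log\frac{n}{k^{5/2}}$ for reversible chains. We also find the optimal rates for warm starts, higher-order chains and hidden Markov models. The upper bounds extend the reduction from prediction to compression of Han, Jiang and Wu, with stationarity replaced by a measure that dominates the law of the state over a window of time. As a by-product, we improve a hitting-time bound of Norris, Peres and Zhai for random walk on a $k$-vertex graph from $\frac{\log k}{t}$ to the optimal order $\frac{\sqrt{\log k}}{t}$, for all $t\ge(\log k)^{5/2}$.

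## 1 Introduction

Suppose we observe $X^n=(X_1,\dots,X_n)$ from an unknown Markov chain on $k$ states and must announce a distribution for $X_{n+1}$. The transition matrix may be impossible to estimate, since the trajectory may miss most of the state space. Prediction can still succeed, because only the row of the current state matters.

For stationary chains the problem is well understood. The optimal Kullback–Leibler (KL) risk for two states is of order $\frac{\log\log n}{n}$ [FOPS16]. For $k\ge3$, Han, Jana and Wu [HJW23] showed that it is of order $\frac{k^2}{n}\log\frac n{k^2}$, with no mixing assumption. Their predictor runs a universal compressor on suffixes of the data and averages the forecasts. Han, Jiang and Wu [HJW24] developed this into a general method, which bounds the prediction risk of any stationary model by its redundancy per symbol plus a memory term.

Stationarity is what gives a suffix of the data the law of a prefix, so that the losses add up to a redundancy. It is a strong assumption here, because a chain that mixes slowly has no reason to be near equilibrium. The concluding section of [HJW23] poses as an open problem whether the rate survives without it. For $k\ge3$ we are not aware of any earlier bound on the risk at a given time $n$ that tends to zero uniformly over all transition matrices and initial states.

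We settle this problem. Averaging a compressor remains optimal, but an arbitrary start divides the effective sample size by $k$, and by $\sqrt k$ if the chain is reversible.

### 1.1 Main results

For a class $\mathcal P$ of laws of $X^{n+1}$, the minimax prediction risk is
$$
\mathsf{Risk}_n(\mathcal P)=\inf_{Q_{X_{n+1}|X^n}}\ \sup_{P\in\mathcal P}\ \mathbb E_P\big[\mathrm{KL}(P_{X_{n+1}|X^n}\,\|\,Q_{X_{n+1}|X^n})\big].
$$
All chains are time-homogeneous. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, and $C$ is a sufficiently large universal constant. We write
$$\varphi(x)=x\log(e/x),\qquad 0<x\le1 .$$

**Markov chains.** For $1\le W<\infty$, let $\mathcal M(k,W)$ consist of the chains on $[k]$ whose initial law $\mu$ is *$W$-warm*, meaning that $\mu\le W\pi$ for some stationary law $\pi$. For $W=\infty$ the initial law is arbitrary. Let $\mathcal M^{\rm rev}(k,W)$ be the subclass in which $\pi$ is also required to be positive and to satisfy detailed balance.

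The case $W=1$ is the stationary one. Theorem 1 of [HJW23] states that
$$
\mathsf{Risk}_n(\mathcal M(k,1))\asymp\mathsf{Risk}_n(\mathcal M^{\rm rev}(k,1))\asymp\varphi(k^2/n),\qquad k\ge3,\ n\ge Ck^2. \tag{1}
$$

**Theorem 1 (General chains).** *Let $k\ge3$, $1\le W\le\infty$ and $D=\min\{k,W\}$. For $n\ge CDk^2$,*
$$\mathsf{Risk}_n(\mathcal M(k,W))\asymp\varphi(Dk^2/n).$$
*In particular, the optimal risk from an arbitrary start is of order $\frac{k^3}{n}\log\frac{n}{k^3}$.*

The risk from an arbitrary start is nondecreasing in $k$. Hence it tends to zero if and only if $n/k^3\to\infty$, although the model has fewer than $k^2$ transition parameters.

**Theorem 2 (Reversible chains).** *Let $k\ge3$, $1\le W\le\infty$ and $D=\sqrt{\min\{k,\log(eW)\}}$. For $n\ge CDk^2$,*
$$\mathsf{Risk}_n(\mathcal M^{\rm rev}(k,W))\asymp\varphi(Dk^2/n).$$
*In particular, the optimal risk from an arbitrary start is of order $\frac{k^{5/2}}{n}\log\frac{n}{k^{5/2}}$.*

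Thus reversibility, which has no effect on the rate in (1), changes the power of $k$ away from equilibrium. A single predictor, computable with $O(nk)$ arithmetic operations, attains both rates. It does not need to know $W$ or whether the chain is reversible.

**Higher-order and hidden chains.** For stationary chains of fixed order $m\ge2$, the rate is $\varphi(k^{m+1}/n)$ up to constants depending on $m$ [HJW23]. An arbitrary start nearly squares the required sample size.

**Theorem 3 (Higher-order chains).** *Let $\mathcal M_m(k)$ be the class of order-$m$ chains on $[k]$ with arbitrary initial law. For $k\ge2$ and $n\ge k^{2m+1}$,*
$$\mathsf{Risk}_n(\mathcal M_m(k))\lesssim\varphi(k^{2m+1}/n).$$
*The matching lower bound holds whenever $k\ge24m$.*

**Theorem 4 (Hidden Markov models).** *Let $\mathcal H(k,\ell)$ be the class of hidden Markov models with $k\ge64$ states, $\ell\ge2$ output symbols and arbitrary initial law. Put $K=k(k+\ell)$. For $n\ge kK$,*
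$$
\frac{kK}{n}\log\frac{en}{kK}\ \lesssim\ \mathsf{Risk}_n(\mathcal H(k,\ell))\ \lesssim\ \frac{kK}{n}\log\frac{en}{K}.
$$

The two sides agree up to constants for $n\ge k^2K$, and they always agree within a factor $O(\log k)$. The rate is $k$ times the stationary rate of [HJW24], even for binary outputs.

**Hitting times.** Let $\tau_y$ be the number of steps needed to reach the state $y$. Norris, Peres and Zhai [NPZ17] proved that $\mathbb P_x(\tau_y=t)\le 4e\log k/t$ for simple random walk on a graph with $k$ vertices. The estimate behind Theorem 2 improves this.

**Corollary 1.** *For simple random walk on a connected simple graph with $k\ge2$ vertices, all vertices $x,y$ and all $t\ge(\log k)^{5/2}$,*
$$\mathbb P_x(\tau_y=t)\lesssim\frac{\sqrt{\log k}}{t}.$$
*The order $\sqrt{\log k}$ cannot be improved.*

### 1.2 Related works

Prediction of Markov chains at a fixed sample size was studied in [FOPS16, HOP18, HJW23]. The upper bounds there for general $k$ rely on stationarity or on mixing conditions. The results of [HJW24] for hidden Markov and renewal processes, and the recent polynomial-time renewal predictor of [CM26], concern stationary processes. Guarantees averaged over time, as in [SKLV18], are of a different kind. The time-averaged KL risk is at most the redundancy per symbol from any start, so Theorem 1 measures how much worse one prescribed time can be than a typical time.

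Our proofs build on two sources.

- From [HJW23, HJW24] we take the averaged predictor, which goes back to [YB99] for independent data, the add-one codes, and the lower-bound device of a lazy state that randomizes the effective sample size.
- From [NPZ17] we take the idea of bounding the probability of an event at a fixed time by summing over the state at an earlier time and then averaging over that time. The clocks in our lower bounds, a cycle with a rare exit and a slow path, are modeled on their extremal examples for hitting times.

For reversible chains we also use the pure-birth representation of Fill [Fil09] and Miclo [Mic10], which rests on [MW79], and the sharp analyticity theorem of Liskevich and Perelmuter [LP95].

## 2 Prediction risk bound from an arbitrary start

Let $(Z_t)$ be a finite Markov chain, and let $X_t$ be the output of a fixed memoryless channel with input $Z_t$. An observed chain is the case $X_t=Z_t$. Write $P_z$ and $\mathbb E_z$ for the law and expectation when $Z_1=z$.

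Fix a probability assignment $Q$ with conditionals $Q(\cdot|x^s)$, and let $w=\lceil n/2\rceil$. Our predictor is that of [HJW24], restricted to the second half of the data:
$$
\widetilde Q(\cdot|x^n)=\frac1w\sum_{s=1}^{w}Q(\cdot|x_{n-s+1}^n). \tag{2}
$$
Two quantities control its risk. The first is the *redundancy above level* $\eta\ge0$,
$$
\mathsf{Red}_\eta=\max_z\sum_{s=1}^w\mathbb E_z\big[(\Lambda_s(z,X^s)-\eta)_+\big],\qquad
\Lambda_s(z,x^s)=\mathrm{KL}\big(P_z(\cdot|x^s)\,\|\,Q(\cdot|x^s)\big).
$$
By the chain rule, $\mathsf{Red}_0$ is at most the usual redundancy $\max_z\mathrm{KL}(P_z\|Q)$ on $w+1$ symbols. The second is the *domination constant*
$$
\mathsf{Dom}_n=\sum_z\ \max_{n/2<t\le n}\mathbb P(Z_t=z).
$$
It is the smallest mass of a measure that dominates all these marginals, and it equals one for a stationary chain.

**Proposition 1.** *For every initial law and every $\eta\ge0$,*
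$$
\mathbb E\big[\mathrm{KL}(P_{X_{n+1}|X^n}\|\widetilde Q(\cdot|X^n))\big]\le\eta+\frac{2}{n}\,\mathsf{Dom}_n\cdot\mathsf{Red}_\eta .
$$

*Proof.* Fix $s\le w$ and put $t=n-s+1>n/2$. By the Markov property, the law of $X_{n+1}$ given $(X^n,Z_t)$ is $P_{Z_t}(\cdot|X_t^n)$. Its conditional mean given $X^n$ is $P_{X_{n+1}|X^n}$. Convexity of KL in the first argument and time-homogeneity give
$$
\begin{aligned}
\mathbb E\,\mathrm{KL}\big(P_{X_{n+1}|X^n}\|Q(\cdot|X_t^n)\big)
&\le\mathbb E\,\Lambda_s(Z_t,X_t^n)\\
&\le\eta+\sum_z\mathbb P(Z_t=z)\,\mathbb E_z(\Lambda_s(z,X^s)-\eta)_+ .
\end{aligned}
$$
The summands are nonnegative, so we may replace $\mathbb P(Z_t=z)$ by its maximum over $n/2<t\le n$. Now average over $s$ and use convexity in the second argument. ∎

The additive memory term of [HJW24] does not appear, because the redundancy is measured against an oracle that knows the initial state. The level $\eta$ lets small losses escape multiplication by $\mathsf{Dom}_n$. With $\eta=0$, Theorem 1 would lose a factor $\log k$ when $n$ is of order $k^3$.

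## 3 Proof of the upper bounds

We bound the two quantities in Proposition 1 in turn.

### 3.1 Redundancy bounds

After seeing $j$ symbols with counts $(N_y)$ from an alphabet of size $k$, the *add-one rule* gives the symbol $y$ probability $(N_y+1)/(j+k)$. It assigns the whole sequence probability $\binom{j+k-1}{k-1}^{-1}\prod_yN_y!/j!$. Hence the log-likelihood ratio of any i.i.d. law to this rule is, on every sequence, at most
$$
\log\binom{j+k-1}{k-1}\le k\log\big(e(1+j/k)\big). \tag{3}
$$

**Proposition 2.** *Consider an observed chain with $d$ states, each having a known set of $k$ possible successors. Let $Q$ apply the add-one rule separately to the departures from each state. Then for $0<\eta\le1$,*
$$\mathsf{Red}_\eta\lesssim dk\log(e/\eta).$$

*Proof.* Attach to each state $i$ an infinite i.i.d. list of successors drawn from its row, and run the chain by reading these lists in order. Let $\kappa_{i,j}$ be the KL loss of the add-one rule for row $i$ based on the first $j$ entries of its list.

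If at time $s$ the chain is at $i$ and has made $j$ earlier transitions from $i$, then $\Lambda_s=\kappa_{i,j}$. Each pair $(i,j)$ occurs at most once, so
$$\mathsf{Red}_\eta\le\sum_i\sum_{j\ge0}\mathbb E(\kappa_{i,j}-\eta)_+ .$$
Let $J=\lceil k/\eta\rceil$. By the chain rule and (3), $\sum_{j<J}\mathbb E\kappa_{i,j}\lesssim k\log(e/\eta)$. For $j\ge J$, use $(x-\eta)_+\le x^2/(4\eta)$ and the bound $\mathbb E\kappa_{i,j}^2\lesssim k^2/(j+1)^2$ of Lemma 2 in Appendix A. These terms sum to $O(k^2/(\eta J))=O(k)$. ∎

For hidden Markov models we use the code of [HJW24]. It gives $Z_1$ the uniform law, applies the add-one rule to each row of the transition and emission matrices, and sums out the hidden path. Apply (3) to each row, sum using concavity, and use data processing. For every initial state and $n\ge K$, this gives
$$
\mathsf{Red}_0\le\log k+k^2\log\Big(e\big(1+\tfrac{n}{k^2}\big)\Big)+k\ell\log\Big(e\big(1+\tfrac{n+1}{k\ell}\big)\Big)\lesssim K\log\frac{en}K. \tag{4}
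$$

### 3.2 Bounding the domination constant

A $W$-warm law remains $W$-warm after a step of the chain. So every $k$-state chain with a $W$-warm start satisfies
$$
\mathsf{Dom}_n\le\min\{k,W\}. \tag{5}
$$
Reversible chains obey much stronger bounds, proved in Appendix B.

**Proposition 3.** *For a reversible chain on $k$ states:*

*(a) If $n\ge16k$, then $\mathsf{Dom}_n\lesssim\sqrt k$ for every initial law.*

*(b) If the initial law is $W$-warm and $q=2+\log W$, then $\mathsf{Dom}_n\lesssim\sqrt q+q^3/n$.*

### 3.3 Combining the bounds

*Theorems 1 and 2.* In both cases $\mathsf{Dom}_n\lesssim D$. For Theorem 1 this is (5). For Theorem 2, use Proposition 3(a) if $k\le\log(eW)$. Otherwise $q\le2D^2$ and $q\le2k$, so $q^3/n\le8D^2k^2/n\lesssim D$, and part (b) applies. Propositions 1 and 2 with $\eta=Dk^2/n$ now bound the risk by $O(\varphi(\eta))$.

*Theorem 3.* The blocks $X_t^{t+m-1}$ form an observed chain of length $n-m+1\ge n/2$. It has $k^m$ states, each with $k$ possible successors. Apply (5) and Propositions 1 and 2 with $\eta=k^{2m+1}/n$.

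*Theorem 4.* Apply Proposition 1 with $\eta=0$, together with (4) and (5).

*Corollary 1.* Start the walk at $X_1=x$ and put $n=t+1$. As in [NPZ17], for each $s\le w$,
$$\mathbb P_x(\tau_y=t)\le\sum_z\mathbb P(X_{n-s+1}=z)\,\mathbb P_z(\tau_y=s-1).$$
Summing over $s$ gives $w\,\mathbb P_x(\tau_y=t)\le\mathsf{Dom}_n$. The start is $k^2$-warm, so Proposition 3(b) gives the bound.

For sharpness, take a binary tree of depth $h$ with root $x$, join all leaves to a new vertex $y$, and replace each edge by a path of length $h$. Then $\log k\asymp h$. The number of moves between original vertices before reaching $y$ has mean of order $h$ and variance $O(h)$, because the depth is a walk with positive drift. The durations of these moves are i.i.d. and independent of the route, with mean $h^2$ and variance $O(h^4)$. So $\tau_y$ has mean of order $h^3$ and standard deviation $O(h^{5/2})$. By Chebyshev's inequality, some $t\asymp h^3$ has $\mathbb P_x(\tau_y=t)\gtrsim\sqrt h/t$. ∎

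## 4 Proof of the lower bounds

Each construction hides many unknown coins in the chain. A clock ensures that a coin is likely to be tossed at time $n+1$, although few tosses have occurred before.

### 4.1 Reduction from coin tossing to prediction

Let $\theta\in[0,1]^B$ list the biases of $B$ coins. A *skeleton* is a finite-valued process $(S_t)$ whose law does not depend on $\theta$, such that $S^t$ determines whether $t$ is a *toss time* and, if so, an index $b_t\in[B]$. Given the skeleton, the outcomes $\xi_t\sim\mathrm{Bern}(\theta_{b_t})$ at toss times are independent. Put $\xi_t=0$ at other times.

We say that a process $X$ *encodes* the experiment if, for every $t$, the sequences $X^t$ and $(S^t,\xi^t)$ determine each other without knowledge of $\theta$.

**Proposition 4.** *Suppose that $X$ encodes such an experiment and that its law lies in $\mathcal P$ for every $\theta$. Let $U$ count the tosses of coin $b_{n+1}$ up to time $n$. Then*
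$$
\mathsf{Risk}_n(\mathcal P)\ge\mathbb E\left[\frac{\mathbf 1\{n+1\text{ is a toss time}\}}{3(U+2)}\right].
$$

*Proof.* Under the uniform prior on $\theta$, the Bayes risk is
$$
I(\theta;X_{n+1}|X^n)=I(\theta;S_{n+1},\xi_{n+1}|S^n,\xi^n)\ge I(\theta;\xi_{n+1}|S^{n+1},\xi^n).
$$
Condition on a skeleton in which $n+1$ is a toss time. The biases are still independent and uniform. After $U$ tosses of a coin, the expected posterior variance of its bias is $1/(6(U+2))$. By Pinsker's inequality, the conditional information is at least twice this quantity. ∎

In the constructions below, unused states are made absorbing.

### 4.2 A periodic clock

Let $n\ge2T$ and divide time into *rounds* of length $T$. Each round is idle or active. An active round has one toss, at a fixed position, of a coin chosen uniformly and independently. An idle round has none.

Shorten the first round so that time $n+1$ falls on the toss position. Say that this happens in round $N$, so that $n/T\le N\le2n/T$. The first round is idle. Between consecutive rounds, the mode flips independently with probability $1/N$.

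**Lemma 1.** *If $\mathcal P$ contains an encoding of this experiment for every $\theta$, then*
$$\mathsf{Risk}_n(\mathcal P)\gtrsim\frac{BT}{n}\log\Big(1+\frac n{BT}\Big).$$

*Proof.* For $0\le j\le N-2$, let $E_j$ be the event that the active rounds among the first $N$ are exactly $N-j,\dots,N$. These events are disjoint, and
$$\mathbb P(E_j)=\tfrac1N\big(1-\tfrac1N\big)^{N-2}\ge\tfrac1{eN},\qquad\mathbb E[U|E_j]=j/B.$$
By Proposition 4 and Jensen's inequality, the risk is at least
$$
\frac1{3eN}\sum_{j=0}^{N-2}\frac B{j+2B}\ge\frac B{3eN}\log\Big(1+\frac{N-1}{2B}\Big).\qquad∎
$$

The function $x\log(1+1/x)$ is of order $\varphi(x)$ on $(0,1]$, and it changes by at most a constant factor when $x$ does. So it remains to realize the experiment with the right orders of $B$ and $T$.

**Markov chains (Theorem 1).** If $D<12$, the lower bound follows from (1). Otherwise put $T=\lfloor D/4\rfloor$ and $a=\lfloor k/6\rfloor$.

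An idle round passes through $T$ fixed states. An active round passes through $T-2$ other fixed states, then through a uniform state $u$ in a copy of $[a]$, and finally through a state $(v,\xi)\in[a]\times\{0,1\}$. Here $v$ is uniform and $\xi\sim\mathrm{Bern}(\theta_{u,v})$.

The current state determines the mode and the position in the round, so this is a Markov chain. It uses $2T-2+3a\le k$ states. It has a stationary law giving each idle state mass $1/(2T)\ge1/W$, so its start is $W$-warm. Lemma 1 applies with $B=a^2\asymp k^2$ and $T\asymp D$. ∎

For $W=\infty$, the same bound holds for chains with positive transition matrices. Indeed, the Bayes risk changes continuously when a small multiple of the uniform matrix is mixed in.

**Higher-order chains (Theorem 3).** Partition $[k]$ into six special symbols $\mathtt a_0,\mathtt a_1,\mathtt b_0,\mathtt b_1,\mathtt c,\mathtt d$, two sets of *markers* $H_0,H_1$ of size $\lfloor k/(8m)\rfloor$ each, and the remaining set $A$. Since $k\ge24m$, we have $|A|\ge k(1-\frac1{2m})$, and so $|A|^m\ge k^m/2$.

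Fix $\sigma\in\{0,1\}$. Regard each length-$m$ word over $A\cup H_\sigma$ with exactly one marker as an edge from its prefix to its suffix of length $m-1$. A vertex with one marker has in-degree and out-degree $|A|$. A vertex with no marker has both degrees equal to $|H_\sigma|$. Walks in this graph spell arbitrary sequences with a marker in every $m$th place, so the graph is strongly connected.

Reading an Euler circuit from a marker therefore gives a word $u_\sigma$ of length
$$m|H_\sigma||A|^{m-1}\asymp k^m.$$
It begins with a marker, its length-$m$ windows are distinct, and each window contains a marker from $H_\sigma$.

Split $A$ into $A'$ and $A''$, each of size at least $|A|/3$, with $|A''|$ even. Identify $A''$ with $[|A''|/2]\times\{0,1\}$. The idle and active rounds spell, respectively,
$$
u_0\ \mathtt a_0^m\ \mathtt c^m\,\mathtt d\ \mathtt b_0^m
\qquad\text{and}\qquad
u_1\ \mathtt a_1^m\ y\,(v,\xi)\ \mathtt b_1^m .
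$$
Here $y$ is uniform on $A^{m-1}\times A'$, and the symbol $(v,\xi)\in A''$ has $v$ uniform and $\xi\sim\mathrm{Bern}(\theta_{y,v})$. Both rounds have the same length $T\asymp k^m$, and $B\asymp k^{m+1}$.

The last $m$ symbols determine the current mode and position, as the following cases show.

- If the window contains a special symbol, its overlap with that symbol's run locates it. If it also crosses into a new round, it contains that round's first marker, which gives the new mode.
- If it contains a marker but no special symbol, it is a unique window of $u_0$ or $u_1$.
- Otherwise it is one of the two windows of $y\,(v,\xi)$. These end in $A'$ and $A''$, respectively.

At the toss, the window is $y$ itself. Thus the law of the next symbol always depends only on the window, the process has order $m$, and Lemma 1 applies. ∎

**Hidden Markov models (Theorem 4).** Let $T=2^r$ be the largest power of two not exceeding $k/8$, so that $r\ge3$. Call two of the output symbols $0$ and $1$.

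An idle round emits $T$ zeros, using $T$ states. An active round first emits $1$. It then emits a uniform word $u\in\{0,1\}^r$ by descending a binary tree with fewer than $2T$ states. We continue in one of two ways.

1. The chain moves to a state indexed by $u$. This state emits a single symbol $(v,\xi)$, with $v$ uniform on $[\lfloor\ell/2\rfloor]$ and $\xi\sim\mathrm{Bern}(\theta_{u,v})$. This uses $T$ states and gives $B=T\lfloor\ell/2\rfloor$.
2. The chain jumps to the state labeled by the word $v\xi$, with $v$ uniform on $\{0,1\}^r$ and $\xi\sim\mathrm{Bern}(\theta_{u,v})$. A state labeled by a word emits its first bit and moves to the state labeled by the remainder. This uses fewer than $4T$ states and gives $B=T^2$.

In both cases the toss time is the time at which $\xi$ is emitted. The round is padded with zeros to length $T$, which is possible because $2r+2\le T$. The initial symbol and the padding use at most $T$ states, so the total is at most $8T\le k$.

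The position in a round is known from the time index, and the first symbol of a round reveals its mode. Hence the output encodes the experiment. The larger of the two values of $B$ is of order $K$, and $T\asymp k$. Lemma 1 completes the proof. ∎

### 4.3 A reversible clock

We now prove the lower bound in Theorem 2. A reversible chain cannot keep time with a long cycle. Instead, a biased path will delay it until shortly before time $n$.

Put $r=\lfloor\min\{k,\log W\}/2\rfloor$. If $r$ is below a large universal constant, then $D$ is bounded and (1) suffices. Otherwise $r\asymp D^2$. Set
$$a=\lfloor k/10\rfloor,\qquad B=a^2,\qquad H=\lceil12n/\sqrt r\,\rceil .$$
The states are a path $1,\dots,r$, a lazy state $o=r+1$, and a cluster formed by a left and a right copy of $[a]\times\{0,1\}$. The chain starts at $1$. For a parameter $\alpha$ chosen below, it moves as follows.

- On the path it moves forward with probability $2\alpha$ and backward with probability $\alpha$, and otherwise stays. The backward move from $1$ is replaced by staying.
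- From $o$ it moves to $r$ with probability $1/H$, to a uniform cluster state with probability $1/H$, and otherwise stays.
- From the cluster it moves to $o$ with probability $1/H$. Otherwise it changes sides, draws a uniform label in $[a]$, and flips its bit with probability $\theta_{u,v}$. Here $u$ and $v$ are the left and right labels of the move.

The moves within the cluster are the tosses, and the flips are their outcomes. The skeleton is the trajectory with the bits erased, except at entries to the cluster.

*Arrival time.* Let $\tau$ be the first time at which $X_\tau=o$. On the path, a move is attempted with probability $3\alpha$ per step and is forward with probability $2/3$. The number $V$ of attempts needed to reach $o$ is a sum of $r$ independent passage times. Each is stochastically dominated by the corresponding passage time of the same walk on $\mathbb Z$, which has mean $3$ and second moment $33$. Thus
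$$r\le\mathbb EV\le3r,\qquad\operatorname{Var}V\le33r.$$
Choose $\alpha$ so that $\mathbb E\tau=1+\mathbb EV/(3\alpha)=n-3H$. Then $r/n\le3\alpha\le6r/n\le1$, and
$$
\operatorname{Var}\tau\le\frac{\mathbb EV+\operatorname{Var}V}{(3\alpha)^2}\le\frac{36n^2}r .
$$
By Chebyshev's inequality, $\tau\in[n-4H,\,n-2H]$ with probability at least $3/4$.

*Reversibility and warmth.* Give path state $i$ weight $2^{i-1}$ and give $o$ weight $2^r\alpha H$. Spread a further weight $2^r\alpha H$ uniformly over the cluster. These weights satisfy detailed balance for every $\theta$, because the transition probabilities within the cluster are symmetric. Their total is at most $2^r(1+52\sqrt r)<4^r\le W$. After giving the unused states small positive weights, the start is therefore $W$-warm.

*Risk.* For $0\le j<H$, let $E_j$ be the event that $\tau\in[n-4H,n-2H]$, that the chain stays at $o$ from time $\tau$ through time $n-j-1$, and that it is in the cluster at times $n-j,\dots,n+1$. These events are disjoint, and
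$$
\mathbb P(E_j)\ge\frac34\Big(1-\frac2H\Big)^{4H}\frac1H\Big(1-\frac1H\Big)^{H}\gtrsim\frac1H .
$$
On $E_j$, time $n+1$ is a toss time with $j$ earlier tosses, and the labels are i.i.d. uniform. Every earlier toss except the last has an index independent of $b_{n+1}$. Hence $\mathbb E[U|E_j]\le1+j/B$. Proposition 4 and Jensen's inequality give
$$
\mathsf{Risk}_n(\mathcal M^{\rm rev}(k,W))\gtrsim\frac1H\sum_{j<H}\frac B{j+3B}\ge\frac BH\log\Big(1+\frac H{3B}\Big).
$$
Since $B/H\asymp Dk^2/n$, this is the claimed bound. ∎

## A Preliminaries and technical lemmas

Besides (1), we use two published theorems.

**Theorem A ([MW79]).** *Let $A$ be a symmetric $k\times k$ matrix with nonnegative entries and eigenvalues $\lambda_1\le\dots\le\lambda_k$. Then $\prod_{i\le j}(A-\lambda_iI)$ has nonnegative entries for every $j\le k$.*

**Theorem B ([LP95]).** *Let $R$ be a stochastic matrix that is reversible with respect to $\pi$, and let $q\ge2$. Then $e^{-z(I-R)}$ is a contraction on complex $L^q(\pi)$ whenever $|\arg z|<\arccos(1-2/q)$.*

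**Lemma 2.** *Let $\hat p$ be the add-one estimate from $j$ i.i.d. samples of a law $p$ on $[k]$. Then*
$$\mathbb E[\mathrm{KL}(p\|\hat p)^2]\lesssim k^2/(j+1)^2.$$

*Proof.* Bounding KL by the $\chi^2$-divergence gives
$$
\mathrm{KL}(p\|\hat p)\le\sum_y\frac{(p_y-\hat p_y)^2}{\hat p_y}\le\frac3{j+k}\sum_y\frac{(N_y-jp_y)^2+1+k^2p_y^2}{N_y+1}.
$$
Bernstein's inequality gives $\|(N_y-jp_y)^2\|_4\lesssim1+jp_y$. The binomial theorem gives
$$\mathbb E\prod_{i=1}^4(N_y+i)^{-1}\le((j+1)p_y)^{-4},$$
and hence $\|(N_y+1)^{-1}\|_4\lesssim(1+(j+1)p_y)^{-1}$. By the Hölder and Minkowski inequalities,
$$
\|\mathrm{KL}(p\|\hat p)\|_2\lesssim\frac1{j+k}\sum_y\Big(1+\frac{k^2p_y}{j+1}\Big)\le\frac{2k}{j+1}.\qquad∎
$$

**Lemma 3.** *Let $q\ge2$, and let $z\in\mathbb C$ satisfy $|z|\le1/(4q)$. For every bounded complex random variable $Y$,*
$$\mathbb E\,|\mathbb EY+z(Y-\mathbb EY)|^q\le\mathbb E|Y|^q.$$

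*Proof.* The case $\mathbb EY=0$ is clear, so rescale to $\mathbb EY=1$. Put $\Phi(g)=|1+g|^q-1-q\operatorname{Re}g$. It suffices to prove $\Phi(zg)\le\Phi(g)$ for all $g\in\mathbb C$, since the linear terms have mean zero at $g=Y-1$.

The Hessian of $v\mapsto|v|^q$ on $\mathbb R^2$ has eigenvalues $q|v|^{q-2}$ and $q(q-1)|v|^{q-2}$. Taylor's formula gives
$$
\Phi(zg)\le\frac{|g|^2}{32}\Big(1+\frac{|g|}{4q}\Big)^{q-2}. \tag{6}
$$
If $|g|\le8$, the right side is at most $|g|^2$. Bernoulli's inequality applied to $(1+2\operatorname{Re}g+|g|^2)^{q/2}$ gives $\Phi(g)\ge\frac q2|g|^2\ge|g|^2$, as required.

If $|g|>8$, then $|1+ug|\ge|g|/2-1\ge1+|g|/(4q)$ for $u\in[\frac12,1]$. Therefore
$$
\Phi(g)\ge q|g|^2\int_{1/2}^1(1-u)|1+ug|^{q-2}\,du\ge\frac q8|g|^2\Big(1+\frac{|g|}{4q}\Big)^{q-2},
$$
which exceeds the right side of (6). ∎

## B Deferred proofs of upper bounds

We prove Proposition 3. Let $M$ be reversible with respect to $\pi>0$, with initial law $\mu$. Put
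$$R=M^2,\qquad L=I-R,\qquad\Delta_s=\max_{\nu\in\{\mu,\mu M\}}\|\nu R^sL\|_1 .$$
For $n/2<t\le n$, the law of $X_t$ is $\mu R^s$ or $\mu MR^s$ for some $s$ between $\lfloor n/4\rfloor$ and $n/2$. The maximum of a sequence is at most its first term plus its total variation. Hence
$$
\mathsf{Dom}_n\le2+2\sum_{\lfloor n/4\rfloor\le s\le n/2}\Delta_s. \tag{7}
$$
We may assume $n\ge4$, since $\mathsf{Dom}_n\le n$.

### B.1 Proof of Proposition 3(a)

The eigenvalues $\lambda_1\le\dots\le\lambda_k$ of $R$ lie in $[0,1]$. Let $j_*$ be the first index with $\lambda_{j_*}=1$. Given a probability vector $\nu$, define
$$\nu_1=\nu,\qquad\nu_{j+1}=\frac{\nu_j(R-\lambda_jI)}{1-\lambda_j}\quad(j<j_*).$$
A positive diagonal matrix conjugates $R$ to a symmetric nonnegative matrix. So by Theorem A, each $\nu_j$ is a probability vector. Since $R$ is diagonalizable, $\prod_{i\le j_*}(R-\lambda_iI)=0$, and thus $\nu_{j_*}R=\nu_{j_*}$.

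For $j<j_*$ we have $\nu_jR=\lambda_j\nu_j+(1-\lambda_j)\nu_{j+1}$. It follows, as in [Fil09, Mic10], that
$$\nu R^s=\mathbb E\,\nu_{J_s},$$
where the chain $J$ starts at $J_0=1$, stays at $j$ with probability $\lambda_j$, and otherwise moves to $j+1$. It therefore suffices to compare the laws of $J_s$ and $J_{s+1}$.

Let $s\ge k$. A path of $s+1$ steps ending at $j$ has exactly $s+2-j$ holding steps. Deleting a marked holding step gives a path of $s$ steps with a marked time $i\in\{0,\dots,s\}$. This correspondence is a bijection, and the longer path has $\lambda_{J_i}$ times the probability of the shorter one. Hence
$$
(s+2-j)\,\mathbb P(J_{s+1}=j)=\mathbb E\Big[\mathbf 1\{J_s=j\}\sum_{i=0}^s\lambda_{J_i}\Big].
$$
The process $Y_s=J_s-1-\sum_{i<s}(1-\lambda_{J_i})$ is a martingale, and
$$\mathbb EY_s^2=\mathbb E\sum_{i<s}\lambda_{J_i}(1-\lambda_{J_i})\le\mathbb E(J_s-1)\le k.$$
Subtracting $(s+2-j)\mathbb P(J_s=j)$ from the counting identity gives
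$$
(s+2-j)\big(\mathbb P(J_{s+1}=j)-\mathbb P(J_s=j)\big)=\mathbb E\big[\mathbf 1\{J_s=j\}\,(Y_s-1+\lambda_{J_s})\big].
$$
Taking absolute values and summing over $j$ yields
$$\Delta_s\le\frac{\sqrt k+1}{s+2-k}.$$
For $n\ge16k$, (7) now gives $\mathsf{Dom}_n\lesssim\sqrt k$. ∎

### B.2 Proof of Proposition 3(b)

Let $\|\cdot\|$ be the operator norm on complex $L^q(\pi)$. The density of a $W$-warm law has norm at most $W^{1/q}\le e$ in the dual space $L^{q/(q-1)}(\pi)$. By Hölder's inequality,
$$
\Delta_s\le e\,\|R^sL\|. \tag{8}
$$
We first bound the continuous-time analogue of $R^sL$, and then control the discretization error.

*Continuous time.* The sine of the angle in Theorem B is $2\sqrt{q-1}/q>q^{-1/2}$. So the sector contains the disc of radius $s/\sqrt q$ about $s$, and Cauchy's estimate gives
$$
\|Le^{-sL}\|\le\sqrt q/s. \tag{9}
$$

*Third differences.* Bounds on differences of the powers of $R$ go back to Stein [Ste61]. We need explicit dependence on $q$, which we obtain from Rota's factorization of $M^2$ into conditional expectations [Rot62].

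Let $(X,X')$ be two consecutive states of the stationary chain. For a complex function $f$ and $|z|\le1/(4q)$, put
$$F=Mf(X')+z\big(f(X)-Mf(X')\big).$$
Reversibility gives $\mathbb E[f(X)|X']=Mf(X')$. So Lemma 3, applied conditionally on $X'$, yields $\|F\|_q\le\|f\|_q$. Also $\mathbb E[F|X]=(R+zL)f(X)$. Hence $\|R+zL\|\le1$.

The coefficient of $z^3$ in $(R+zL)^{i+3}$ is $\binom{i+3}3R^iL^3$. Cauchy's estimate therefore gives
$$
\|R^iL^3\|\lesssim\frac{q^3}{(i+1)^3},\qquad i\ge0. \tag{10}
$$

*Discretization.* Put $G_i=R^iL$. Its second difference is $G_{i+2}-2G_{i+1}+G_i=R^iL^3$. By (10) and the discrete Taylor formula, for all $i\ge0$,
$$
\big\|G_i-G_s-(i-s)(G_{s+1}-G_s)\big\|\lesssim\frac{q^3(i-s)^2}{(\min\{i,s\}+1)^3}.
$$
Average this over $i\sim\mathrm{Poisson}(s)$. The mean of $G_i$ is $Le^{-sL}$, and the linear term has mean zero. The right side has mean $O(q^3/s^2)$, because $i$ has variance $s$ and $\mathbb P(i<s/2)\le e^{-s/8}$. Together with (9), this gives
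$$
\|R^sL\|\lesssim\frac{\sqrt q}s+\frac{q^3}{s^2}.
$$
Substituting into (8) and then (7) proves $\mathsf{Dom}_n\lesssim\sqrt q+q^3/n$. ∎
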